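\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcounter{paraga}[section]
\renewcommand{\theparaga}{{\bf\arabic{paraga}.}}
\newcommand{\paraga}{\medskip \addtocounter{paraga}{1}
\noindent{\theparaga\ } }

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\Id{\mathrm{Id}}
\def\pr{\mathrm{pr}}

\begin{document}

\title{\LARGE{\textbf{Resonant normal forms for Gevrey Hamiltonians\\ in one step}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Bounemoura's theorem on resonant normal forms with an exponentially small remainder for near-integrable Gevrey Hamiltonians, at an arbitrary frequency. The normalizing transformation is the time-one map of a single Hamiltonian flow, whose generator is given by Brouwer's fixed point theorem. The proof needs neither an iteration nor periodic approximations, and it treats analytic and non-analytic Hamiltonians together. For Diophantine frequencies it also gives the sharper bounds on the transformation and on the resonant term that Bounemoura expected.
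\end{abstract}

\section{Introduction and main results}\label{s1}

\paraga Let $n\geq 2$, $R>0$, $\T^n=\R^n/\Z^n$ and $\D_R=\T^n\times[-R,R]^n$, with angle-action coordinates $(\theta,I)$ and Poisson bracket
\[ \{u,v\}=\partial_\theta u\cdot\partial_I v-\partial_I u\cdot\partial_\theta v. \]
We study small perturbations $H=h(I)+f(\theta,I)$ of an integrable Hamiltonian $h$ near the torus $\{I=0\}$, whose frequency $\omega=\nabla h(0)$ is any non-zero vector. The basic case is the linear one, $h(I)=l_\omega(I)=\omega\cdot I$.

The arithmetic of $\omega$ enters in the following way. Among the subspaces of $\R^n$ that contain $\omega$ and are spanned by integer vectors, let $F$ be the smallest, and let $d$ be its dimension. A vector $k\in\Z^n$ satisfies $k\cdot\omega=0$ exactly when it is orthogonal to $F$. Let $Q_\omega$ be the least supremum norm of a non-zero vector of $\Z^n\cap F$. For $Q\geq Q_\omega$ put
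\[ \Psi_\omega(Q)=\max\left\{|k\cdot\omega|^{-1} \; | \; k\in \Z^n\cap F,\; 0<|k|_\infty\leq Q\right\}, \quad \Delta_\omega(Q)=Q\Psi_\omega(Q), \]
and for $x\geq\Delta_\omega(Q_\omega)$ put
\[ \Delta^*_\omega(x)=\sup\{Q\geq Q_\omega \; | \; \Delta_\omega(Q)\leq x\}. \]
Given $\gamma>0$ and $\tau\geq d-1$, we write $\omega\in\Omega_d(\gamma,\tau)$ for the Diophantine condition $\Psi_\omega(Q)\leq\gamma^{-1}Q^\tau$.

\paraga A resonant normal form is a Hamiltonian that commutes with $l_\omega$. It has been known since Nekhoroshev \cite{Nek77} that an analytic near-integrable Hamiltonian can be brought to such a form up to an exponentially small error. For Gevrey Hamiltonians this was proved by Marco and Sauzin \cite{MS02} when $d=1$, and by Bounemoura \cite{Bou13} for every $\omega$.

The purpose of this paper is to give a simpler proof of Bounemoura's theorem. The usual difficulty is that each averaging step loses a derivative, so that one has to follow the loss of regularity through a number of steps, or of orders of a formal series, which is unbounded as the size $\varepsilon$ of $f$ goes to zero. We avoid this by expanding in the actions as well as in the angles, and by looking for one generator $\chi$ of degree at most $K$ in all the variables. In that degree a derivative costs only a factor of order $K$, and the Lie series of $\chi$ converges without any loss of regularity. If the relevant small divisors are at least $1/T$, the requirement that the Lie transform cancel \emph{all} non-resonant terms of degree at most $K$ is a fixed point equation for a map that preserves a finite-dimensional ball as soon as $KT\varepsilon$ is small. What remains comes from terms of degree larger than $K$, and is exponentially small in $K^{1/\alpha}$, where $\alpha$ is the Gevrey exponent.

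\paraga We now state the results, in the norms of \cite{Bou13}. For $\alpha\geq1$, $L>0$ and a smooth function $u$ on $\D_R$, let
\[ |u|_{\alpha,L}=\sup_{l\in\N^{2n}}|u|_{\alpha,L,l}, \quad |u|_{\alpha,L,l}=L^{|l|\alpha}(l!)^{-\alpha}\sup|\partial^l u|. \]
Here and below, $|\,.\,|$ applied to an integer vector is the sum of the absolute values of its components. The real functions with finite norm form the space $G^{\alpha,L}(\D_R)$, and $\alpha=1$ is the analytic case. For a map we take the largest of the norms of the components. We consider
\begin{equation}\label{Hlin}\tag{G1}
H(\theta,I)=l_\omega(I)+f(\theta,I), \quad (\theta,I)\in\D_R, \quad |f|_{\alpha,L}\leq\varepsilon,
\end{equation}
with $\varepsilon>0$, and we denote the average of $f$ along the unperturbed flow by
\[ [f]_\omega(\theta,I)=\lim_{t\to+\infty}\frac1t\int_0^t f(\theta+t'\omega,I)\,dt'. \]
The following is Theorem 1.1 of \cite{Bou13}.

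\begin{theorem}\label{thmlin}
There are positive constants $c,c_1,\dots,c_5$ and $C$, depending only on $n,R,F,\alpha$ and $L$, with the following property. If $H$ is as in \eqref{Hlin} and
\[ Q=\Delta_\omega^*(c\varepsilon^{-1})\geq c_1, \]
then, with $\tilde L=CL$, there is a symplectic map $\Phi\in G^{\alpha,\tilde L}(\D_{R/2},\D_R)$ for which
\begin{equation}\label{nf}
H\circ\Phi=l_\omega+[f]_\omega+g+\tilde f, \quad \{g,l_\omega\}=0,
\end{equation}
and
\[ |\Phi-\Id|_{\alpha,\tilde L}\leq c_2Q^{-1}, \quad |g|_{\alpha,\tilde L}\leq c_3\varepsilon Q^{-1}, \quad |\tilde f|_{\alpha,\tilde L}\leq c_4\varepsilon\exp\left(-c_5Q^{1/\alpha}\right). \]
\end{theorem}

When $\omega\in\Omega_d(\gamma,\tau)$ we have $Q\geq(c\gamma\varepsilon^{-1})^{1/(1+\tau)}$, and substituting this bound gives Corollary 1.2 of \cite{Bou13}. It was expected there that the resulting estimates on $\Phi$ and $g$ could be improved, as they can for analytic Hamiltonians when $d=n$ \cite{Fas90}. Our construction gives this improvement with a few more lines.

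\begin{theorem}\label{thmD}
If $\omega\in\Omega_d(\gamma,\tau)$, then in Theorem~\ref{thmlin} one can require in addition that
\[ |\Phi-\Id|_{\alpha,\tilde L}\leq c_\tau\gamma^{-1}\varepsilon, \quad |g|_{\alpha,\tilde L}\leq c_\tau\gamma^{-1}\varepsilon^2, \]
where $c_\tau$ depends only on $n,R,F,\alpha,L$ and $\tau$.
\end{theorem}

\paraga A non-linear integrable part is handled by the rescaling used in \cite{Bou13}. We include the statement, which is Theorem 1.3 of that paper, for completeness. Consider on $\D_R$
\begin{equation}\label{Hnonlin}\tag{G2}
H(\theta,I)=h(I)+f(\theta,I), \quad \nabla h(0)=\omega, \quad |h|_{\alpha,L}\leq1, \quad |f|_{\alpha,L}\leq\varepsilon.
\end{equation}
We write $\Phi=(\Phi_\theta,\Phi_I)$, and $\partial^l=\partial_\theta^{l_1}\partial_I^{l_2}$ for $l=(l_1,l_2)\in\N^n\times\N^n$.

\begin{theorem}\label{thmnonlin}
There are positive constants $c',c_6,\dots,c_{10}$ and $\tilde L$, depending only on $n,R,F,\alpha$ and $L$, with the following property. If $H$ is as in \eqref{Hnonlin} and
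\[ \sqrt\varepsilon\leq r\leq R, \quad Q=\Delta^*_\omega(c'r^{-1})\geq c_6, \]
then there is a symplectic map $\Phi:\D_{r/2}\to\D_r$ for which $H\circ\Phi=h+[f]_\omega+g+\tilde f$, $\{g,l_\omega\}=0$ and, for every $l$,
\[ |\Phi_I-\Id_I|_{\alpha,\tilde L,l}\leq c_7r^{1-|l_2|}Q^{-1}, \quad |\Phi_\theta-\Id_\theta|_{\alpha,\tilde L,l}\leq c_7r^{-|l_2|}Q^{-1}, \]
\[ |g|_{\alpha,\tilde L,l}\leq c_8r^{2-|l_2|}Q^{-1}, \quad |\tilde f|_{\alpha,\tilde L,l}\leq c_9r^{2-|l_2|}\exp\left(-c_{10}Q^{1/\alpha}\right). \]
\end{theorem}

\paraga Let us compare the proof with the earlier ones. In \cite{Bou13}, Theorem~\ref{thmlin} is obtained by composing $d$ periodic normal forms. This rests on three results proved elsewhere: the periodic theorem of \cite{MS02}, which comes from Gevrey estimates on a formal series; the fact that periodic averaging respects linear symmetries; and the theorem of Bounemoura and Fischler \cite{BF13} approximating $\omega$ by periodic vectors associated with a basis of $\Z^n\cap F$. Bounemoura and F\'ejoz \cite[Theorem H]{BFe21} later extended the normal form to ultra-differentiable classes, which we do not consider. They also use periodic averaging, together with estimates for derivatives and compositions in which the loss of regularity can be made arbitrarily small.

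For $\alpha=1$ the standard proofs \cite{Nei84,Fas90,Pos93} perform many averaging steps on shrinking complex domains, and Treschev's continuous averaging replaces these steps by an evolution equation (see \cite{Xue12}). Analytic smoothing, used in \cite{Pop04} for Gevrey KAM theory and in \cite{BMM21} for H\"older normal forms, reduces a non-analytic problem to an analytic one, which then has to be solved by such a method. None of these tools appears below. We use Brouwer's theorem and two elementary lemmas on Gevrey functions, which are proved in the appendix and in which the size of the loss of regularity does not matter.

Several of our ingredients have precedents. The closest idea we know is the exact elimination of a prescribed set of non-resonant modes, in a weighted $\ell^1$ algebra, in Koch's renormalization of analytic Hamiltonians \cite{Koc99}; the modes removed there are far from resonance, so that no small divisor occurs. A Galerkin truncation combined with Gevrey regularity was used by Matthies and Scheel \cite{MSc03} for the exponential averaging of partial differential equations, with an iterative scheme. Bounding Poisson brackets by counting degrees is customary for Birkhoff normal forms, see for instance \cite{GDFGS89}, and our expansion in the actions is the classical Chebyshev expansion. What seems to be new is that, after truncation in all the variables, the whole normal form follows from one a priori bound on one Lie series.

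\paraga In \S\ref{s2} we note a consequence of Theorem~\ref{thmD} for the stability of the actions. The three theorems are proved in \S\ref{s3}, which does not depend on \S\ref{s2}. The appendix contains the facts about Gevrey functions. We write $a\lesssim b$ when $a$ is at most $b$ times a constant depending only on $n,R,\alpha$ and $L$, and we denote by $\pr_F$ the orthogonal projection onto $F$.

\section{Application to stability estimates}\label{s2}

For a Diophantine frequency, the projection of the actions onto $F$ is confined in \cite{Bou13} within a distance of order $(\gamma^{-1}\varepsilon)^{1/(1+\tau)}$ for an exponentially long time. Theorem~\ref{thmD} reduces this distance to the order $\gamma^{-1}\varepsilon$ anticipated there.

\begin{corollary}
Assume the hypotheses of Theorem~\ref{thmD}, with $c_1$ enlarged if necessary. A solution of the system defined by $H$ that stays in $\D_{R/4}$ between the times $0$ and $t$ satisfies
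\[ |\pr_F(I(t)-I(0))|_\infty\lesssim c_\tau\gamma^{-1}\varepsilon+c_4|t|\varepsilon\exp\left(-c_5(c\gamma\varepsilon^{-1})^{\frac{1}{\alpha(1+\tau)}}\right). \]
\end{corollary}

\begin{proof}
For $c_1$ large, $\Phi$ is so close to the identity in the $C^1$ norm that it is an embedding whose image contains $\D_{R/4}$. The solution is then the image of a solution $(\vartheta,J)$ of the system defined by \eqref{nf}, and $|I-J|_\infty\leq c_\tau\gamma^{-1}\varepsilon$. The harmonics of $[f]_\omega+g$ are orthogonal to $F$, so $\pr_F\dot J=-\pr_F\partial_\theta\tilde f$. It remains to integrate this equation and use the bound on $\tilde f$.
\end{proof}

\section{Proof of the main results}\label{s3}

\paraga We begin with the expansion. On $\D'=\D_{3R/4}$ define
\[ \phi_j=\arcsin(I_j/R), \quad y_j=(2\cos\phi_j)^{-1}\in(0,1), \quad 1\leq j\leq n, \]
and for $\xi=(k,p,q)\in\Z^n\times\Z^n\times\N^n$ let
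\[ e_\xi=e^{2\pi ik\cdot\theta}\,e^{ip\cdot\phi}\,y_1^{q_1}\cdots y_n^{q_n}. \]
These functions are bounded by $1$. The factors $y_j$ are there to make their span stable under differentiation: since $d\phi_j/dI_j=2y_j/R$ and $dy_j/d\phi_j=2y_j^2\sin\phi_j$,
\begin{equation}\label{rules}
e_\xi e_{\xi'}=e_{\xi+\xi'}, \quad \partial_{\theta_j}e_\xi=2\pi ik_je_\xi, \quad
\partial_{I_j}e_\xi=\frac{2i}{R}\left(p_jy_j-q_jy_j^2e^{i\phi_j}+q_jy_j^2e^{-i\phi_j}\right)e_\xi.
\end{equation}

By a \emph{series} $u=\sum u_\xi e_\xi$ we mean a family of complex coefficients $u_\xi$. It is \emph{real} if $u_{(-k,-p,q)}=\overline{u_{(k,p,q)}}$, and it is a \emph{polynomial of degree at most $K$} if $u_\xi=0$ for $|\xi|>K$. For $0\leq s\leq1$ we set
\[ \|u\|_s=\sum_\xi|u_\xi|e^{s|\xi|^{1/\alpha}}, \quad \|u\|'_s=\sum_\xi|\xi||u_\xi|e^{s|\xi|^{1/\alpha}}. \]
A series with $\|u\|_s<\infty$ sums to a function on $\D'$, bounded by $\|u\|_s$, which we denote by the same letter. The $e_\xi$ are not linearly independent. This does no harm, because norms, degrees and truncations always refer to the coefficients, and we never deduce an identity between series from an identity between functions.

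Products, derivatives and Poisson brackets of polynomials are defined by extending \eqref{rules} linearly. They preserve reality and agree with the usual operations on the sums. The function $t\mapsto t^{1/\alpha}$ is subadditive, so $\|uv\|_s\leq\|u\|_s\|v\|_s$. By \eqref{rules}, there is therefore a constant $A\geq1$, depending only on $n$ and $R$, such that for all polynomials $u,v$ and each first order partial derivative $\partial$,
\begin{equation}\label{basic}
\|\partial u\|_s\leq A\|u\|'_s, \quad \|\{u,v\}\|_s\leq A\|u\|'_s\|v\|'_s, \quad \|u\|'_s\leq(\deg u)\|u\|_s.
\end{equation}
Moreover $\partial_{\theta_j}$ does not raise the degree and $\partial_{I_j}$ raises it by at most $3$, so that
\[ \deg\{u,v\}\leq\deg u+\deg v+3. \]

Let $[u]$ be the part of a series $u$ with $k\cdot\omega=0$. Its sum is the average $[u]_\omega$ of the sum of $u$. Given $K$, let $\Pi u$ be the part of $u$ with $|\xi|\leq K$. Clearly
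\begin{equation}\label{tail}
\|u-\Pi u\|_{s}\leq e^{-sK^{1/\alpha}}\|u\|_{2s}, \quad 0\leq s\leq 1/2.
\end{equation}
The next lemma is the usual relation between Gevrey regularity and the decay of Fourier coefficients. Its proof is in the appendix.

\begin{lemma}\label{dict}
There are positive constants $\sigma\leq1/2$, $C_0$ and $L_1$, depending only on $n,R,\alpha$ and $L$, such that:
\begin{itemize}
\item[(i)] every $f\in G^{\alpha,L}(\D_R)$ is, on $\D'$, the sum of a real series with $\|f\|_{2\sigma}+\|f\|'_{2\sigma}\leq C_0|f|_{\alpha,L}$;
\item[(ii)] if $\|u\|_\sigma<\infty$, the sum of $u$ is smooth on $\D'$ and $|u|_{\alpha,L_1}\leq\|u\|_\sigma$.
\end{itemize}
\end{lemma}

\paraga The following estimate for Lie series has the same norm on both sides, and this is what makes an iteration unnecessary.

\begin{lemma}\label{lie}
Let $K\geq3+R^{-1}$, let $\chi$ be a real polynomial of degree at most $K$ with $4AK\|\chi\|'_s\leq1$, and write $Xu=\{u,\chi\}$. For every polynomial $w$ of degree at most $3K$, the series
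\[ E_jw=\sum_{m\geq0}\frac{X^mw}{(m+j)!}, \quad j=1,2, \]
have $m$-th term of norm at most $2^{-m}\|w\|_s$, so that $\|E_jw\|_s\leq2\|w\|_s$. Moreover, the time-one map $\Phi$ of the Hamiltonian flow of $\chi$ sends $\D_{R/2}$ into $\D'$, and
\begin{equation}\label{taylor}
U\circ\Phi=U+E_1w
\end{equation}
whenever $U$ is a smooth function on $\D'$, or on its universal cover, with $\{U,\chi\}=w$.
\end{lemma}

\begin{proof}
The degree of $X^mw$ is at most $3K+m(K+3)\leq2(m+2)K$. By \eqref{basic},
\[ \|X^{m+1}w\|_s\leq 2(m+2)KA\|\chi\|'_s\|X^mw\|_s\leq\frac{m+2}{2}\|X^mw\|_s. \]
Hence $\|X^mw\|_s\leq2^{-m}(m+1)!\,\|w\|_s$, which is the first assertion.

The components of the Hamiltonian vector field of $\chi$ are bounded on $\D'$ by $A\|\chi\|_s'\leq(4K)^{-1}<R/4$. So its flow $\Phi^t$ sends $\D_{R/2}$ into $\D'$ for $0\leq t\leq1$. The derivative of order $m+1$ of $t\mapsto U\circ\Phi^t$ is $(X^mw)\circ\Phi^t$. The remainder in Taylor's formula of order $m$ between $t=0$ and $t=1$ is thus at most $2^{-m}\|w\|_s$, and \eqref{taylor} follows.
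\end{proof}

\paraga We deduce Theorem~\ref{thmlin} from a statement in which the truncation degree is a free parameter.

\begin{proposition}\label{prop}
Let $H$ be as in \eqref{Hlin} and $K\geq3+R^{-1}$. Suppose that $|k\cdot\omega|^{-1}\leq T$ for all $k\in\Z^n$ with $|k|\leq K$ and $k\cdot\omega\neq0$, and that
\begin{equation}\label{small}
12AC_0KT\varepsilon\leq1.
\end{equation}
Then \eqref{nf} holds for a symplectic map $\Phi:\D_{R/2}\to\D_R$, with
\[ |\Phi-\Id|_{\alpha,\tilde L}\leq K^{-1}, \quad |g|_{\alpha,\tilde L}\leq C_0\varepsilon K^{-1}, \quad |\tilde f|_{\alpha,\tilde L}\leq 3C_0\varepsilon\exp\left(-\sigma K^{1/\alpha}\right), \]
where $\tilde L>0$ depends only on $n,R,\alpha$ and $L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmlin}]
The matrix of $\pr_F$ is rational. Fix an integer $b\geq Q_\omega$, depending only on $F$, such that $b\,\pr_F$ has integer entries. If $k\in\Z^n$ and $k\cdot\omega\neq0$, the vector $k'=b\,\pr_Fk\in\Z^n\cap F$ satisfies $k'\cdot\omega=b\,k\cdot\omega$ and $0<|k'|_\infty\leq b|k|$. Hence
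\begin{equation}\label{div}
|k\cdot\omega|^{-1}\leq b\,\Psi_\omega(b|k|).
\end{equation}
Let $c=(12AC_0)^{-1}$ and $c_1=2b(3+R^{-1})$, and take $K=Q/(2b)$ and $T=b\,\Psi_\omega(Q/2)$. As $\Delta_\omega$ is increasing and $Q/2<\Delta_\omega^*(c\varepsilon^{-1})$, we have $KT=\Delta_\omega(Q/2)\leq c\varepsilon^{-1}$. So Proposition~\ref{prop} applies and gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Expand $f$ by Lemma~\ref{dict}, and put
\[ s=2\sigma, \quad \eta=C_0\varepsilon, \quad P=\Pi f, \quad f^+=f-P. \]
Let $\mathcal B$ be the set of real polynomials $u$ of degree at most $K$ with $\|u\|_s\leq\eta/K$. It is a closed ball in a finite-dimensional real normed space. To each $u\in\mathcal B$ we associate the real polynomials
\[ v=P+u, \quad \chi=\sum_{k\cdot\omega\neq0}\frac{v_\xi}{2\pi i\,k\cdot\omega}\,e_\xi, \]
so that $\{l_\omega,\chi\}=-\omega\cdot\partial_\theta\chi=[v]-v$. By \eqref{basic} and \eqref{small},
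\begin{equation}\label{chi}
\|P\|'_s\leq\eta, \quad \|v\|'_s\leq\eta+K\|u\|_s\leq2\eta, \quad \|\chi\|'_s\leq2T\eta\leq(6AK)^{-1}.
\end{equation}
Thus Lemma~\ref{lie} applies to $\chi$. Use \eqref{taylor} for $U=P$ and for $U=l_\omega$, in the second case together with $E_1w=w+E_2Xw$. This gives
\begin{equation}\label{conj}
(l_\omega+P)\circ\Phi=l_\omega+[P]+[u]+N(u)-u,
\end{equation}
where $N(u)$ is the real series
\[ N(u)=E_1\{P,\chi\}+E_2\{[v]-v,\chi\}. \]
Both brackets have degree at most $2K+3\leq 3K$. So Lemma~\ref{lie}, \eqref{basic} and \eqref{chi} yield
\begin{equation}\label{N}
\|N(u)\|_s\leq2A\left(\|P\|'_s+\|v\|'_s\right)\|\chi\|'_s\leq6A\eta\|\chi\|'_s\leq\eta/K.
\end{equation}

Therefore $u\mapsto\Pi N(u)$ maps $\mathcal B$ into itself. This map is continuous: by Lemma~\ref{lie} it is the sum of a uniformly convergent series of maps, each of which is polynomial in the coefficients of $u$. By Brouwer's theorem there is $u\in\mathcal B$ with
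\[ u=\Pi N(u). \]
Fix such a $u$ and write $N=N(u)$. Adding $f^+\circ\Phi$ to both sides of \eqref{conj}, we obtain \eqref{nf} with
\[ g=[u], \quad \tilde f=(N-\Pi N)-[f^+]+f^+\circ\Phi. \]

The estimates can now be read off. First, $\|g\|_s\leq\eta/K$. Next, \eqref{taylor} applied to the coordinate functions shows that each component of $\Phi-\Id$ has the form $\pm E_1\partial\chi$, and
\begin{equation}\label{Phi}
\|E_1\partial\chi\|_s\leq2A\|\chi\|'_s\leq K^{-1}.
\end{equation}
Finally, by \eqref{tail} and \eqref{N}, the three series $N-\Pi N$, $[f^+]$ and $f^+$ have $\|\,.\,\|_\sigma$ norm at most $\eta\exp(-\sigma K^{1/\alpha})$. By Lemma~\ref{dict}~(ii), all these bounds also hold for the norm $|\,.\,|_{\alpha,L_1}$. In particular $|\Phi-\Id|_{\alpha,L_1}\leq1$, so the composition estimate of Lemma~\ref{comp} gives $|f^+\circ\Phi|_{\alpha,\tilde L}\leq|f^+|_{\alpha,L_1}$ for some $\tilde L\leq L_1$ depending only on $n,\alpha$ and $L_1$. The proposition follows.
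\end{proof}

\paraga The proof of Theorem~\ref{thmlin} is now complete. The other two theorems are short consequences.

\begin{proof}[Proof of Theorem~\ref{thmD}]
We keep the same $u$, $v$ and $\chi$. By \eqref{div}, if $\xi=(k,p,q)$ and $k\cdot\omega\neq0$, then
\[ |k\cdot\omega|^{-1}\leq b^{1+\tau}\gamma^{-1}|\xi|^\tau\leq\Gamma\gamma^{-1}e^{\sigma|\xi|^{1/\alpha}}, \quad \Gamma=b^{1+\tau}\sup_{t\geq1}t^\tau e^{-\sigma t^{1/\alpha}}. \]
Hence $\|\chi\|'_\sigma\leq\Gamma\gamma^{-1}\|v\|'_{2\sigma}\leq2\Gamma\gamma^{-1}\eta$. The bounds \eqref{chi} remain true for $s=\sigma$, and hence so do \eqref{N} and \eqref{Phi}. Since $g=[\Pi N]$, they give
\[ \|g\|_\sigma\leq12A\Gamma\gamma^{-1}\eta^2, \quad \|E_1\partial\chi\|_\sigma\leq4A\Gamma\gamma^{-1}\eta, \]
and we conclude by Lemma~\ref{dict}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnonlin}]
Following \cite{Bou13}, let $S(\theta,I)=(\theta,rI)$. On $\D_1$ we have $r^{-1}(H\circ S-h(0))=l_\omega+f_1$, where
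\[ f_1=h_1+r^{-1}f\circ S, \quad h_1(I)=r^{-1}(h(rI)-h(0))-\omega\cdot I. \]
Let $L'=L\max(1,R)^{-1/\alpha}$. Then $|r^{-1}f\circ S|_{\alpha,L'}\leq\varepsilon/r\leq r$. For $|l|\geq2$ we have $\partial^lh_1=r^{|l|-1}(\partial^lh)\circ S$, so $|h_1|_{\alpha,L',l}\leq r$. For $|l|\leq1$, Taylor's formula gives $|h_1|_{\alpha,L',l}\lesssim r$. Thus $|f_1|_{\alpha,L'}\leq C_1r$, with $C_1$ depending only on $n,R,\alpha$ and $L$.

Apply Theorem~\ref{thmlin} to $l_\omega+f_1$, with $(1,L',C_1r)$ in place of $(R,L,\varepsilon)$, and set $c'=c/C_1$ and $c_6=c_1$. From the resulting $\Phi_1$, $g_1$ and $\tilde f_1$, define
\[ \Phi=S\circ\Phi_1\circ S^{-1}, \quad g=rg_1\circ S^{-1}, \quad \tilde f=r\tilde f_1\circ S^{-1}. \]
The map $\Phi$ is symplectic because $S$ multiplies the symplectic form by a constant. As $[f_1]_\omega=h_1+r^{-1}[f]_\omega\circ S$, we get $H\circ\Phi=h+[f]_\omega+g+\tilde f$, with $\{g,l_\omega\}=0$. The estimates are those of Theorem~\ref{thmlin}, since composition with $S^{-1}$ multiplies the derivative $\partial^l$ by $r^{-|l_2|}$.
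\end{proof}

\appendix

\section{Technical estimates}\label{app}

This appendix contains the two facts about Gevrey functions that were used above. The arguments are classical, and the stability of Gevrey classes under composition goes back to \cite{Gev18}.

For $M\geq0$ and $\beta\geq1$, say that a smooth function $u$ of $2n$ variables is \emph{of type $(M,\beta)$} if
\[ \sup|\partial^lu|\leq M\beta^{|l|}(|l|!)^\alpha, \quad l\in\N^{2n}. \]
This is just another way of writing a Gevrey bound, because $l!\leq|l|!\leq(2n)^{|l|}l!$. Indeed, $|u|_{\alpha,L}\leq M$ implies that $u$ is of type $(M,\max(1,L^{-\alpha}))$, and a function of type $(M,\beta)$ satisfies $|u|_{\alpha,L'}\leq M$ for $L'=(2n)^{-1}\beta^{-1/\alpha}$.

\begin{lemma}\label{comp}
Let $u$ be of type $(M,\beta)$. Let $\Theta$ be a smooth map of $2n$ variables with values in the domain of $u$, whose components satisfy $\sup|\partial^l\Theta_j|\leq\beta^{|l|}(|l|!)^\alpha$ for all $l\neq0$. Then $u\circ\Theta$ is of type $(M,2^{\alpha+1}n\beta^2)$.
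\end{lemma}

\begin{proof}
By the chain rule, a partial derivative of order $m\geq1$ of $u\circ\Theta$ is a sum, over the partitions of $\{1,\dots,m\}$ into non-empty blocks $S_1,\dots,S_r$, of the terms
\[ ((D^ru)\circ\Theta)(\partial_{S_1}\Theta,\dots,\partial_{S_r}\Theta), \]
where $\partial_{S}$ is the product of the derivatives numbered by $S$. Such a term is at most
\[ M(2n\beta^2)^m\left(r!\,|S_1|!\cdots|S_r|!\right)^\alpha. \]
The sum of $r!\,|S_1|!\cdots|S_r|!$ over all partitions counts the ways of ordering $\{1,\dots,m\}$ and cutting the resulting list into consecutive blocks, so it equals $2^{m-1}m!$. Since $\alpha\geq1$, the sum of the $\alpha$-th powers is at most $(2^{m}m!)^\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dict}]
(i) Let $M=|f|_{\alpha,L}$. By Lemma~\ref{comp}, the function
\[ (\theta,\phi)\in\T^n\times(\R/2\pi\Z)^n\longmapsto f(\theta,R\sin\phi_1,\dots,R\sin\phi_n) \]
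is of type $(M,\beta)$, with $\beta$ depending only on $n,R,\alpha$ and $L$. Its Fourier expansion is a real series $\sum f_\xi e_\xi$, over the indices $\xi=(k,p,0)$, whose sum on $\D'$ is $f$. If $\xi\neq0$, one of its components has modulus at least $|\xi|/(2n)$, and $m$ integrations by parts in the corresponding variable give
\[ |f_\xi|\leq M\left(2n\beta m^\alpha/|\xi|\right)^m. \]
Define $\sigma$ by $3\sigma=(2en\beta)^{-1/\alpha}$, and let $m$ be the integer part of $3\sigma|\xi|^{1/\alpha}$. We get $|f_\xi|\leq Me^{-m}\leq eM\exp(-3\sigma|\xi|^{1/\alpha})$, which is also true when $m=0$ or $\xi=0$. So (i) holds with
\[ C_0=e\sum_{\xi\in\Z^{2n}}(1+|\xi|)e^{-\sigma|\xi|^{1/\alpha}}. \]

(ii) Let $m=|l|$ and $t=|\xi|+3m$. Using \eqref{basic} $m$ times with $s=0$, we find $\sup|\partial^le_\xi|\leq A^mt^m$. The inequality $x^m\leq m!\,e^x$ for $x=(\sigma/\alpha)t^{1/\alpha}$, raised to the power $\alpha$, gives
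\[ t^m\leq(\alpha/\sigma)^{\alpha m}(m!)^\alpha e^{\sigma t^{1/\alpha}}\leq(\alpha/\sigma)^{\alpha m}(m!)^\alpha e^{3\sigma m}e^{\sigma|\xi|^{1/\alpha}}. \]
Thus $e_\xi$ is of type $(e^{\sigma|\xi|^{1/\alpha}},\beta_1)$, with $\beta_1=Ae^{3\sigma}(\alpha/\sigma)^\alpha$. A series with $\|u\|_\sigma<\infty$ can therefore be differentiated term by term, and its sum is of type $(\|u\|_\sigma,\beta_1)$. This proves (ii) with $L_1=(2n)^{-1}\beta_1^{-1/\alpha}$.
\end{proof}

\end{document}
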